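\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calB}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of divisibility by prime powers]{A short proof that almost all character values of the symmetric group are divisible by a given prime power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Peluse and Soundararajan that any given prime
  power divides almost every entry of the character table of $S_n$. The proof also yields
  a wider range of moduli.
\end{abstract}
\maketitle

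\section{Introduction}\label{sec:intro}

The character table of $S_n$ is a square array of $p(n)^2$ integers, where $p(n)$ is the
number of partitions of $n$. On numerical evidence, Miller~\cite{Miller2019,Miller2019ii}
conjectured that any fixed prime, and then that any fixed prime power, divides almost all
of these integers when $n$ is large. Building on work of Morotti~\cite{Morotti2020},
Peluse~\cite{Peluse2020} settled the case of primes up to $13$. Peluse and Soundararajan
then treated all primes in~\cite{PS22} and, by a considerably longer argument, all prime
powers in~\cite{PS25}. Their methods have since been carried over to wreath products by
Dong, Graff, Mundinger, Rothstein and Vescovo~\cite{DGMRV} for primes, and by Barman and
Mahatab~\cite{BM} for prime powers. The purpose of this note is to give a short proof of
the following estimate.

\begin{theorem}\label{thm:main}
  Let $n$ be large. Uniformly for all primes $p$ and all integers $r\geq 1$, the character
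  table of $S_n$ has
  \begin{equation*}
    O\Big(p(n)^2\, r(\log n)^4\, n^{-\frac{1}{11p}}\Big)
  \end{equation*}
  entries that are not multiples of $p^r$.
\end{theorem}

If $p^r\leq 10^{-3}\log n/(\log\log n)^2$, then $r\leq\log n$ and
$n^{-1/(11p)}\leq\exp(-90(\log\log n)^2)$. We therefore recover the main theorem
of~\cite{PS25} in full.

\begin{corollary}[{\cite[Theorem~1.1]{PS25}}]\label{cor:PS}
  For large $n$ and any prime power $q\leq 10^{-3}\log n/(\log\log n)^2$, all but
  $O(p(n)^2\exp(-(\log\log n)^2))$ entries of the character table of $S_n$ are multiples
  of $q$.
\end{corollary}

Theorem~\ref{thm:main} reaches somewhat further, since the saving depends on $p$ rather
than on $p^r$. For fixed $p$, the exponent $r$ may be as large as $n^{1/(12p)}$. Taking
$r=K=\lfloor\log n/(100\log\log n)\rfloor$ and summing over the primes $p\leq K$, we also
see that $K!$ divides all but a proportion $O((\log n)^{-3})$ of the entries.

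Apart from textbook properties of Schur functions, recalled in Section~\ref{sec:lemmas},
the only result that we quote is the Hardy--Ramanujan formula for $p(n)$.

\section{Proof outline}\label{sec:outline}

Write $\chi^\lambda_\mu$ for the entry of the character table in row $\lambda$ and column
$\mu$. A partition is a \emph{$t$-core} if no border strip of size $t$ can be removed from
its Young diagram. Throughout, $p$ is a prime, $n$ exceeds an absolute constant, all
implied constants are absolute, and
\begin{equation*}
  x=\frac{\sqrt{6n}}{\pi}.
\end{equation*}

We keep the strategy used for primes in~\cite{Peluse2020,PS22}. Modulo $p$, one may merge
$p$ equal parts of $\mu$ into a single part. Repeating this usually creates a part $t$
somewhat larger than $x\log x$, and for such $t$ most $\lambda$ are $t$-cores, so that
$p\mid\chi^\lambda_\mu$. For prime powers, the argument of~\cite{PS25} passes to a more
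restrictive merging rule valid modulo $p^r$; Harman and Mundinger~\cite{HM} have shown that
this rule accounts for all congruences modulo $p^r$ between columns. The rule does not
create large enough parts. The loss is made up in~\cite{PS25} by a study of the ways to
remove many border strips in succession, using abaci, skew tableaux and
Littlewood--Richardson coefficients.

Our first observation is that congruences modulo $p$ are enough. In the ring of symmetric
functions, $\mu$ corresponds to a product with one factor for each part. Disjoint
collections of parts may thus be merged separately, and each collection contributes its own
factor of $p$. To state this, call a collection of parts a \emph{$t$-cluster} if, for some
integers $\ell\geq1$ and $s\geq 0$ with $t=\ell p^s$, each of these parts lies in
$\{\ell,\ell p,\ell p^2,\dots\}$, and their sum is at least $t$.

\begin{lemma}\label{lem:clusters}
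  Let $\lambda$ and $\mu$ be partitions of $n$. Suppose that $\mu$ contains disjoint
  collections of parts $B_1,\dots,B_r$, where $B_i$ is a $t_i$-cluster, and that $\lambda$
  is a $t_i$-core for each $i$. Then $p^r\mid\chi^\lambda_\mu$.
\end{lemma}

Since $p^{r-1}$ parts of size $m$ form a $p^{r-1}m$-cluster, this contains the criterion
\cite[Theorem~2.2]{PS25}, and needs only $r$ of the core conditions imposed there. The
supply of cores comes from the next lemma, a version of Morotti's
estimate~\cite[Lemma~5]{Morotti2020} and of~\cite[Lemma~2.4]{PS25}.

\begin{lemma}\label{lem:cores}
  For every integer $t\geq x$, all but $O(p(n)\,te^{-t/x})$ partitions of $n$ are
  $t$-cores.
\end{lemma}

It remains to find clusters in a typical partition. Put
\begin{equation}\label{eq:hu}
  h=\Big\lfloor\frac{\log x}{ep}\Big\rfloor\qquad\text{and}\qquad u=\log x+\frac h2,
\end{equation}
and note that $u+1\leq\log n$.

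\begin{proposition}\label{prop:many}
  Let $r$ be a positive integer with $r(\log n)^4\leq e^{h/2}$. Then all but $O(p(n)/n)$
  partitions of $n$ contain disjoint collections of parts $B_1,\dots,B_r$, where $B_i$ is
  a $t_i$-cluster and
  \begin{equation*}
    ux\leq t_i\leq(u+1)x.
  \end{equation*}
\end{proposition}

The choice of $x$ and $h$, and the idea of examining the parts $\ell p^j$ as $\ell$ runs
over a short interval, are taken from~\cite{PS22,PS25}. Those papers proceed by estimating
the number of partitions into powers of $p$ and the corresponding generating function. Our
second simplification is to replace these estimates with the tail of a sum of independent
exponential random variables, which is an explicit integral.

\begin{proof}[Deducing Theorem~\ref{thm:main}]
  Since $4e<11$, we have $e^{-h/2}\ll x^{-1/(2ep)}\ll n^{-1/(11p)}$. It is therefore enough
  to show that the proportion of pairs $(\lambda,\mu)$ with $p^r\nmid\chi^\lambda_\mu$ is
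  $O(r(\log n)^4e^{-h/2})$. This is trivial if $r(\log n)^4>e^{h/2}$, so we may assume that
  Proposition~\ref{prop:many} applies.

  The exceptional columns $\mu$ make up a proportion $O(1/n)=O(e^{-h/2})$ of the table. Fix
  any other $\mu$, and let $t_1,\dots,t_r$ be as in the proposition. If
  $p^r\nmid\chi^\lambda_\mu$, then by Lemma~\ref{lem:clusters} there is an $i$ for which
  $\lambda$ is not a $t_i$-core. By Lemma~\ref{lem:cores}, the proportion of such $\lambda$
  is
  \begin{equation*}
    \ll\sum_{i=1}^r t_ie^{-t_i/x}\leq r(u+1)xe^{-u}\leq r(\log n)e^{-h/2}.\qedhere
  \end{equation*}
\end{proof}

The two lemmas are proved in Section~\ref{sec:lemmas}, and the proposition in
Sections~\ref{sec:prelims} and~\ref{sec:final}.

\section{Proofs of Lemmas~\ref{lem:clusters} and~\ref{lem:cores}}\label{sec:lemmas}

Let $\Lambda$ be the ring of symmetric functions in $y_1,y_2,\dots$ with integer
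coefficients. Put $P_m=\sum_iy_i^m$, and let $P_\mu$ be the product of $P_m$ over the parts
$m$ of $\mu$. We use the following facts from Sections I.3, I.4 and I.7
of~\cite{Macdonald}. The Schur functions $s_\lambda$ form a $\mathbf{Z}$-basis of $\Lambda$
that is orthonormal for the Hall inner product; in particular, this inner product is
integer valued on $\Lambda$. The $P_\mu$ form an orthogonal basis of
$\Lambda\otimes\mathbf{R}$, with $\|P_\mu\|^2=\prod_m m^{a_m(\mu)}a_m(\mu)!$, where
$a_m(\mu)$ is the number of parts of $\mu$ equal to $m$. Frobenius's formula reads
$\chi^\lambda_\mu=\langle s_\lambda,P_\mu\rangle$, and the Murnaghan--Nakayama rule reads
\begin{equation}\label{eq:MN}
  P_ts_\nu=\sum_\lambda\pm s_\lambda,
\end{equation}
where $\lambda$ runs over the partitions obtained by adding a border strip of size $t$ to
$\nu$.

\begin{proof}[Proof of Lemma~\ref{lem:clusters}]
  The multinomial theorem gives $P_m^p\equiv P_{pm}\pmod{p\Lambda}$, and hence
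  $P_{\ell p^j}\equiv P_\ell^{p^j}\pmod{p\Lambda}$ for all $\ell\geq 1$ and $j\geq0$. Let
  $B$ be a $t$-cluster, with $t=\ell p^s$ as in the definition. Its parts sum to $\ell k$
  for some $k\geq p^s$, and so
  \begin{equation*}
    P_B\equiv P_\ell^{k}=P_\ell^{p^s}P_\ell^{k-p^s}\equiv P_tP_\ell^{k-p^s}\pmod{p\Lambda}.
  \end{equation*}
  Thus $P_{B_i}\in p\Lambda+P_{t_i}\Lambda$ for each $i$. As the $B_i$ are disjoint,
  $P_\mu$ is a multiple of $P_{B_1}\cdots P_{B_r}$, and expanding this product shows that
  \begin{equation*}
    P_\mu=p^rf+P_{t_1}g_1+\dots+P_{t_r}g_r
  \end{equation*}
  for some $f,g_1,\dots,g_r\in\Lambda$. Since $\lambda$ is a $t_i$-core, \eqref{eq:MN}
  shows that $s_\lambda$ is orthogonal to every $P_{t_i}s_\nu$, and hence to $P_{t_i}g_i$.
  Therefore $\chi^\lambda_\mu=p^r\langle s_\lambda,f\rangle$, which is a multiple of $p^r$.
\end{proof}

We shall use the Hardy--Ramanujan formula~\cite{HR} only in the crude form
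\begin{equation}\label{eq:HR}
  p(m)\asymp\frac{1}{m+1}\exp\Big(\frac{2\pi}{\sqrt6}\sqrt m\Big)
  =\frac{1}{m+1}\exp\Big(\frac{2\sqrt{mn}}{x}\Big)\qquad(m\geq0).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:cores}]
  Suppose that $t\leq n$, as otherwise there is nothing to prove. By~\eqref{eq:MN}, there
  are $\|P_ts_\nu\|^2$ ways of adding a border strip of size $t$ to $\nu$. So the number of
  partitions of $n$ that are not $t$-cores is at most
  \begin{equation}\label{eq:trace}
    \sum_{\nu\vdash n-t}\|P_ts_\nu\|^2
    =\sum_{\nu\vdash n-t}\frac{\|P_tP_\nu\|^2}{\|P_\nu\|^2}
    =t\sum_{\nu\vdash n-t}\big(a_t(\nu)+1\big)
    =t\sum_{1\leq j\leq n/t}p(n-jt).
  \end{equation}
  The first equality holds because the sum of the squared norms of the images of an
  orthonormal basis under a linear map does not depend on the basis. The last holds because
  exactly $p(n-jt)$ partitions $\nu$ of $n-t$ have $a_t(\nu)\geq j-1$. (The resulting count
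  of border strips is known; see Bessenrodt~\cite{Bessenrodt} and Bacher and
  Manivel~\cite{BacherManivel}.)

  For $0\leq m\leq n$, the estimate~\eqref{eq:HR} gives
  \begin{equation*}
    \frac{p(m)}{p(n)}\ll\frac{n}{m+1}\,e^{-(\sqrt n-\sqrt m)^2/x}\,e^{-(n-m)/x}
    \ll e^{-(n-m)/x},
  \end{equation*}
  since $n/(m+1)\leq2$ when $m\geq n/2$, while $(\sqrt n-\sqrt m)^2/x\gg\sqrt n$ when
  $m<n/2$. Hence~\eqref{eq:trace} is
  $\ll p(n)\,t\sum_{j\geq1}e^{-jt/x}\ll p(n)\,te^{-t/x}$, as $t\geq x$.
\end{proof}

\section{Preliminaries for the proof of Proposition~\ref{prop:many}}\label{sec:prelims}

We use Fristedt's model~\cite{Fristedt} of a random partition, in which the multiplicities
of the parts are independent and geometrically distributed, and we realize these
multiplicities by rounding. Let $E_1,\dots,E_n$ be independent exponential random variables
of mean $1$, and let $\boldsymbol{\mu}$ be the random partition (of a random integer) that
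has
\begin{equation*}
  X_m=\lfloor xE_m/m\rfloor
\end{equation*}
parts equal to $m$ for each $m\leq n$, and no other parts. The following standard bound
transfers estimates from the model to partitions of $n$.

\begin{lemma}\label{lem:transfer}
  Any set $\calB$ of partitions of $n$ satisfies
  $|\calB|\ll np(n)\,\PP(\boldsymbol{\mu}\in\calB)$.
\end{lemma}

\begin{proof}
  We have $\PP(X_m=a)=e^{-am/x}(1-e^{-m/x})$ for each integer $a\geq 0$, so
  $\boldsymbol{\mu}$ equals any given partition of $n$ with probability
  $e^{-n/x}\prod_{m\leq n}(1-e^{-m/x})$. Now
  \begin{equation*}
    -\sum_{m=1}^\infty\log\big(1-e^{-m/x}\big)=\sum_{k=1}^\infty\frac{1}{k(e^{k/x}-1)}
    \leq\sum_{k=1}^\infty\frac{x}{k^2}=\frac{\pi^2x}{6}=\frac nx.
  \end{equation*}
  The probability in question is therefore at least $e^{-2n/x}$, which is $\gg1/(np(n))$
  by~\eqref{eq:HR}.
\end{proof}

\section{Proof of Proposition~\ref{prop:many}}\label{sec:final}

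The hypothesis forces $h\geq1$, so that $p\leq\log n$. Let $s$ be the least integer with
$p^{s-h}\geq u+1$. Then $p^s\leq p^{h+1}(u+1)\leq p^h(\log n)^2$. Since
$(\log p)/p\leq 1/e$, we have $p^h\leq x^{1/e^2}$, and so $p^s\leq x$. Let $\calL$ be the
set of integers $\ell$ with $ux\leq\ell p^s\leq(u+1)x$. Then
\begin{equation}\label{eq:L}
  |\calL|\geq\Big\lfloor\frac{x}{p^s}\Big\rfloor\gg\frac{x}{p^h(\log n)^2}.
\end{equation}
For $\ell\in\calL$, put $C_\ell=\{\ell,\ell p,\dots,\ell p^h\}$. These sets are pairwise
disjoint, because the ratio of two elements of $\calL$ is at most $1+1/u<p$. Our choice of
$s$ ensures that
\begin{equation}\label{eq:rounding}
  \sum_{m\in C_\ell}m\leq2\ell p^h\leq\frac{2(u+1)x}{p^{s-h}}\leq2x,
\end{equation}
and in particular that all elements of $C_\ell$ are at most $n$.

Call $\ell\in\calL$ \emph{good} if $\sum_{m\in C_\ell}E_m\geq u+3$. Since
$mX_m\geq xE_m-m$, it follows from~\eqref{eq:rounding} that a good $\ell$ satisfies
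\begin{equation*}
  \sum_{m\in C_\ell}mX_m\geq(u+3)x-2x\geq\ell p^s.
\end{equation*}
In other words, the parts of $\boldsymbol{\mu}$ with sizes in $C_\ell$ then form an
$\ell p^s$-cluster. Thus $\boldsymbol{\mu}$ contains the clusters that we seek whenever the
number $Y$ of good $\ell$ is at least $r$. By Lemma~\ref{lem:transfer}, it suffices to show
that $\PP(Y<r)\leq n^{-2}$.

A sum of $h+1$ independent exponential variables of mean $1$ has density $v^he^{-v}/h!$ on
$v\geq 0$. Since $h!\leq h^h$ and, by~\eqref{eq:hu}, $u/h\geq ep$, each $\ell$ is good with
probability
\begin{equation*}
  \theta=\int_{u+3}^\infty\frac{v^he^{-v}}{h!}\,dv\geq\Big(\frac uh\Big)^he^{-u-3}
  \gg(ep)^he^{-u}=\frac{p^he^{h/2}}{x}.
\end{equation*}
Together with~\eqref{eq:L} and the hypothesis on $r$, this gives
\begin{equation*}
  \theta|\calL|\gg\frac{e^{h/2}}{(\log n)^2}\geq r(\log n)^2.
\end{equation*}
As the sets $C_\ell$ are disjoint, the events that the various $\ell$ are good are
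independent. Markov's inequality now yields, for large $n$,
\begin{equation*}
  \PP(Y<r)\leq2^r\,\EE\big[2^{-Y}\big]=2^r\Big(1-\frac\theta2\Big)^{|\calL|}
  \leq\exp\Big(r-\frac{\theta|\calL|}{2}\Big)\leq n^{-2}.
\end{equation*}
This proves Proposition~\ref{prop:many}, and with it Theorem~\ref{thm:main}.\qed

\end{document}
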